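# The first fundamental theorem of invariant theory for GL(m|n) in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in odd characteristic $p>m+n$, permutations span all $GL(m|n)$-endomorphisms of every tensor power of the natural representation. This answers a question of Coulembier, Etingof, Kleshchev and Ostrik, who showed that the bound is necessary when $mn\ne0$. We also determine all self-extension groups of tensor superspace.

## 1. Introduction

Let $k$ be a field of characteristic $p>2$, let $V=V_0\oplus V_1=k^{m|n}$, and let $G=GL(m|n)$. The signed permutation action gives a homomorphism
$$\Phi=\Phi^r_{m|n}\colon k\mathfrak S_r\longrightarrow \operatorname{End}_G(V^{\otimes r}).$$
The first fundamental theorem is the assertion that $\Phi$ is surjective.

**Previous results.**

* The theorem holds in characteristic zero (Sergeev [Se], Berele–Regev [BR]), and similarly for $r<p$. It holds in every characteristic when $mn=0$ (De Concini–Procesi [DP]).
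* Coulembier, Etingof, Kleshchev and Ostrik showed that if $\Phi$ is surjective for all $r$, then $mn=0$ or $p>m+n$ [CEKO, Theorem B]. They proved surjectivity for $GL(1|1)$, which settles the case $p=3$, and posed the general converse as an open question.
* Coulembier [C] proved that $\Phi$ is surjective whenever it is injective. By [CEKO, Theorem A], this covers $r\le mn+m+n$ when $p>m+n$.
* The other half of Schur–Weyl duality, which describes the centralizer of $\mathfrak S_r$, is known [BK]. Marko [M] treats mixed tensors.

To my knowledge, $GL(1|1)$ was the only case with $mn\neq0$ in which surjectivity was known for all $r$ in some positive characteristic. We settle the question.

**Theorem A.** *If $p>m+n$, then $\Phi^r_{m|n}$ is surjective for every $r$. Hence, by [CEKO], the first fundamental theorem holds in all degrees if and only if $mn=0$ or $p>m+n$.*

**Corollary.** *Let $p>m+n$.*

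1. *The walled Brauer algebra surjects onto $\operatorname{End}_G(V^{\otimes r}\otimes V^{*\otimes s})$ for all $r,s$.*
2. *The action of $k\mathfrak S_r$ on $V^{\otimes r}$ has the double centralizer property.*
3. *We have $\dim\operatorname{End}_G(V^{\otimes r})=\sum (f^\lambda)^2$, summed over $\lambda\vdash r$ with $\lambda_{m+1}\le n$, where $f^\lambda$ counts standard tableaux. The kernel of $\Phi$ is spanned by the reduction of the corresponding kernel in $\mathbb Z\mathfrak S_r$.*

Theorem A is the degree zero part of the next result. Parity change exchanges $m$ and $n$ and twists $\Phi$ by the sign character, so we may assume $m\ge n$. Put
$$R=k[e_1,\dots,e_n],\qquad \deg e_j=2j,\qquad e_0=1,\qquad K_j=\ker\Phi^r_{m-j|n-j}.$$
Thus $K_0\subseteq\dots\subseteq K_n\subseteq K_{n+1}:=k\mathfrak S_r$.

**Theorem B.** *If $m\ge n$ and $p>m+n$, then $\Phi$ extends to an isomorphism of graded vector spaces*
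$$(R\otimes k\mathfrak S_r)\Big/\sum_{j=0}^n Re_j\otimes K_j\ \xrightarrow{\ \sim\ }\ \operatorname{Ext}^*_G(V^{\otimes r},V^{\otimes r}).$$
*In particular, all odd Ext groups vanish.*

**Method.** Marko and Zubkov [MZ] use the decomposition $G\cong U^-\times G_0\times U^+$, where $G_0=GL_m\times GL_n$, to build the Donkin–Koppinen filtration of $k[G]$ from that of $k[G_0]$. In §3 we use an analogous filtration of the dual of the finite-dimensional space $k[G/G_0]$. This filtration determines the spectrum of a Casimir operator. From this we deduce that every Berezin integral of a $G_0$-invariant is a combination of permutations.

In §§4–6 we show that Berezin integrals supply all invariants not accounted for by smaller supergroups. The main step is a bound on local cohomology along the odd nilpotent cone. This part borrows ideas from relative cohomology [BKN], the Duflo–Serganova functor [DS], Teleman's weight estimates on strata [T], Luna's slices, and Symonds's use of regularity to bound generators [Sy].

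## 2. Preliminaries

All statements are insensitive to field extension, so let $k$ be algebraically closed. Throughout, $m\ge n$ and $p>m+n$. Write
$$\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak g_1=\mathfrak g^+\oplus\mathfrak g^-=\operatorname{Hom}(V_1,V_0)\oplus\operatorname{Hom}(V_0,V_1),\qquad M=\operatorname{End}_k(V^{\otimes r}).$$
We consider $G$-modules whose parity is given by $\varepsilon=(1,-1)\in G_0$. Such a module is a rational $G_0$-module $N$ with a $G_0$-map $\mathfrak g_1\otimes N\to N$ satisfying $\xi(\xi w)=(\xi^2)w$, where $\xi^2\in\mathfrak g_0$ is the matrix square [BK, §3].

Let $L$ be a product of general linear groups. An $L$-module $N$ has *good filtration dimension* $\operatorname{gfd}N\le s$ if $\operatorname{Ext}^q_L(\Delta,N)=0$ for all Weyl modules $\Delta$ and all $q>s$ [FP]. In particular, $H^q(L,N)=0$ for $q>\operatorname{gfd}N$. Tensor products of modules with good filtrations have good filtrations [J, II.4.21], so gfd is subadditive under tensor products.

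A *matrix block* is an $L$-module $F=\operatorname{Hom}(W,W')$, where $W,W'\neq0$ are the natural modules of two factors of $L$, possibly the same. Put $h(F)=\dim W+\dim W'$. The following estimates are standard; compare [FP, P].

**Lemma 2.1.** *Suppose $h=h(F)<p$.*

(a) *A homogeneous polynomial $GL(F)$-module of degree $a$ has $\operatorname{gfd}\le (h-2)a/p$ over $L$.*

(b) *If the two factors are distinct, every composition factor of $\Lambda F$ is both a Weyl module and an induced module.*

*Proof.* For a dominant weight $\lambda$ of $GL_\ell$, put
$$\delta(\lambda)=\sum_{i<j}\lfloor(\lambda_i-\lambda_j+j-i-1)/p\rfloor .$$
By strong linkage, every composition factor $L(\mu)$ of $H^0(\lambda)/L(\lambda)$ has $\delta(\mu)<\delta(\lambda)$ [J, II.6.6, II.6.13]. Induction gives $\operatorname{gfd}L(\lambda)\le\delta(\lambda)$. If $\lambda\vdash a$ and $\ell<p$, then
$$\delta(\lambda)\le\sum_i\sum_{t=0}^{\ell-2}\Big\lfloor\frac{\lambda_i+t}p\Big\rfloor\le\frac{\ell-1}p\sum_i\sum_{t=0}^{p-1}\Big\lfloor\frac{\lambda_i+t}p\Big\rfloor=\frac{(\ell-1)a}p .$$
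For (a), take a composition series over $GL(W^*)\times GL(W')$ and use subadditivity. For (b), the $GL(W')$-weights of $\Lambda F$ have entries between $0$ and $\dim W$, so the dominant ones have $\delta=0$. The same holds for $GL(W^*)$. ∎

## 3. Berezin integrals are combinations of permutations

Assume $n\ge1$. Let $Q=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}k$, with generator $\omega=1\otimes1$. This $G$-module is dual to $k[G/G_0]$ and has dimension $4^{mn}$. Restriction to $\omega\otimes N$ gives
$$\operatorname{Hom}_G(Q\otimes N,N')=\operatorname{Hom}_{G_0}(N,N').\tag{1}$$
Define the set of *Berezin integrals* in $N$ by
$$J(N)=\{\phi(q):\phi\in\operatorname{Hom}_G(Q,N),\ q\in Q^G\}\subseteq N^G .$$

**Proposition 3.1.** $J(M)\subseteq\operatorname{im}\Phi$.

Call a map between tensor products of copies of $V$ and $V^*$ *diagrammatic* if it is a linear combination of maps built from symmetries, evaluations and coevaluations. We extend this notion to images of diagrammatic idempotents. Diagrammatic maps are closed under composition and tensor product, and the diagrammatic endomorphisms of $V^{\otimes r}$ form $\operatorname{im}\Phi$.

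For a $G_0$-module $A$, let $\Delta^\pm(A)=U(\mathfrak g)\otimes_{U(\mathfrak g_0+\mathfrak g^\pm)}A$, where $\mathfrak g^\pm A=0$. Applying first $\Lambda\mathfrak g^+$ and then $\Lambda\mathfrak g^-$ shows that
$$\Delta^+(A)\otimes\Delta^-(A')\ \text{ is generated by }\ A\otimes A'.\tag{2}$$

### 3.1. A diagrammatic model of $Q$

The hook lengths of the rectangle $(n^m)$ are less than $p$. Its normalized Young symmetrizer is therefore an idempotent over $\mathbb Z_{(p)}$. Let $P\subseteq V^{\otimes mn}$ be its image.

The character of $P$ is the same as in characteristic zero, namely $\prod_{i,j}(x_i+y_j)$ [BR]. So $\dim P=2^{mn}$, and the part of $P$ of highest degree in $V_0$ is a line $kv$ on which $G_0$ acts by $\det(V_0)^n$. Let $v^*\in P^*$ be the dual weight vector. Both vectors are even, and $\mathfrak g^+v=0=\mathfrak g^-v^*$.

Let $T^\pm$ be the product of the matrix units in $\mathfrak g^\pm$. Kac's identity says that $T^+T^-$ acts on a highest weight vector of weight $\lambda$ by $\pm\prod(\lambda+\rho,\beta)$, the product over the positive odd roots $\beta$ ([K]; see [Sh] for positive characteristic). Here it gives
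$$T^+T^-v=\pm\prod_{i\le m,\ j\le n}(m+n+1-i-j)\,v\ne0 .$$
Hence $T^-v\neq0$ and $T^+v^*\ne0$. Since $T^\pm$ spans the socle of $\Lambda\mathfrak g^\pm$, dimension counting gives $P=\Delta^+(kv)$ and $P^*=\Delta^-(kv^*)$. By (2) and another dimension count,
$$Q\cong P\otimes P^*,\qquad \omega\mapsto v\otimes v^* .$$
We identify these modules. Thus $Q$ is self-dual. Also $Q^G=\operatorname{End}_G(P)$ is spanned by the coevaluation, because the weight space $kv$ generates $P$.

### 3.2. A spectral computation

Let $E_{ab}$ be the matrix units, and put
$$\Omega=\sum_{a,b}(-1)^{|b|}E_{ab}\otimes E_{ba},\qquad \mathrm{Cas}=\sum_{a,b}(-1)^{|b|}E_{ab}E_{ba}.$$
On $V\otimes V$, the element $\Omega$ acts as the symmetry. On $V^*\otimes V$ it acts as minus evaluation followed by coevaluation. Let $\Omega'$ and $\Omega''$ denote its actions on the factors $(1,3)$ and $(2,3)$ of $Q\otimes V=P\otimes P^*\otimes V$. Both are diagrammatic, and $\Omega=\Omega'+\Omega''$ on $Q\otimes V$.

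**Lemma 3.2.** *The operator $\mathcal L(\phi)=(m+n)\phi+[\phi,\Omega]$ is invertible on $\operatorname{End}_G(Q\otimes V)$.*

*Proof.* By the Cauchy formula and Lemma 2.1(b), the composition factors of $\Lambda\mathfrak g^+$ are the modules
$$A_\mu=\mathbb S_\mu V_0\otimes\mathbb S_{\mu'}V_1^*,\qquad \mu\subseteq(n^m),$$
and these are both Weyl and induced modules. Inducing in stages, $Q$ has a filtration with factors $\Delta^+(A_\mu)$ and another with factors $\Delta^-(A_\mu^*)$. These are the counterparts for $Q$ of the filtration in [MZ].

On a vector killed by $\mathfrak g^\pm$, the central element $\mathrm{Cas}$ acts as
$$\mathrm{Cas}_{\mathfrak{gl}_m}-\mathrm{Cas}_{\mathfrak{gl}_n}\mp(nI_m+mI_n),$$
where $I_m,I_n\in\mathfrak g_0$ are the two identity matrices. Let $c(\square)$ be the column index minus the row index of a box. On $A_\mu$ and on $A_\mu^*$, the two even Casimirs act by $\sum_{\square\in\mu}(m+2c(\square))$ and $\sum_{\square\in\mu}(n-2c(\square))$. Therefore $\mathrm{Cas}$ acts on both $\Delta^+(A_\mu)$ and $\Delta^-(A_\mu^*)$ by $2\kappa(\mu)$, where
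$$\kappa(\mu)=\sum_{\square\in\mu}(m-n+2c(\square)).$$

We have $2\Omega=\mathrm{Cas}_{Q\otimes V}-\mathrm{Cas}_Q\otimes1-(m-n)$. Hence, under the identification
$$\operatorname{End}_G(Q\otimes V)\cong\operatorname{Hom}_G(Q\otimes Q,V\otimes V^*),$$
the operator $[-,\Omega]$ becomes precomposition with $\frac12(1\otimes\mathrm{Cas}-\mathrm{Cas}\otimes1)$. Filter $Q\otimes Q$ by the modules $\Delta^+(A_\mu)\otimes\Delta^-(A_\nu^*)$. By (2), every eigenvalue of $[-,\Omega]$ has the form $\kappa(\nu)-\kappa(\mu)$ with
$$\operatorname{Hom}_{G_0}(A_\mu,A_\nu\otimes V\otimes V^*)\ne0 .$$
The source is a Weyl module and the target has a good filtration, so this dimension is independent of the characteristic. By Pieri's rule, $\mu$ and $\nu$ are equal or differ by one box. Thus every eigenvalue of $\mathcal L$ is one of
$$m+n,\qquad 2(m+c),\qquad 2(n-c)\qquad(1-m\le c\le n-1).$$
All are nonzero because $p>m+n$. ∎

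### 3.3. Proof of Proposition 3.1

For $f\in\operatorname{End}_{G_0}(V^{\otimes r})$, use (1) to define $\hat f\in\operatorname{End}_G(Q\otimes V^{\otimes r})$ by $\hat f(\omega\otimes w)=\omega\otimes f(w)$. The map $f\mapsto\hat f$ is an algebra homomorphism. It satisfies $\widehat{f\otimes1}=\hat f\otimes1$, and $\hat\sigma=1\otimes\sigma$ for $\sigma\in\mathfrak S_r$.

Let $\pi$ be the projection of $V$ onto $V_0$. We first show that $\hat\pi$ is diagrammatic. For $w\in V$, put
$$a(w)=\sum_{i\le m<j} E_{ji}\omega\otimes E_{ij}w,\qquad b(w)=-\sum_{i\le m<j} E_{ij}\omega\otimes E_{ji}w .$$
The properties of $v$ and $v^*$ give
$$\Omega'(\omega\otimes w)=a(w)+n\,\omega\otimes\pi w,\qquad \Omega''(\omega\otimes w)=b(w)-n\,\omega\otimes\pi w .$$
The Leibniz rule gives
$$a(w)=\sum E_{ji}(\omega\otimes E_{ij}w)-m\,\omega\otimes(1-\pi)w,\qquad b(w)=-\sum E_{ij}(\omega\otimes E_{ji}w)+n\,\omega\otimes\pi w .$$
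Since $\hat\pi$ commutes with $\mathfrak g$, it follows that
$$\hat\pi a(w)=a(w)+m\,\omega\otimes(1-\pi)w,\qquad \hat\pi b(w)=n\,\omega\otimes\pi w.$$
Also $\Omega\hat\pi(\omega\otimes w)=b(w)$. Combining these formulas and using (1), we obtain
$$\mathcal L(\hat\pi)=\Omega'-\Omega''+m .$$
The right side is diagrammatic. The invertible operator $\mathcal L$ preserves the finite-dimensional subspace of diagrammatic maps, so its inverse does too. Hence $\hat\pi$ is diagrammatic.

By [DP], the algebra $\operatorname{End}_{G_0}(V^{\otimes r})$ is generated by $\mathfrak S_r$ and $\pi\otimes1^{\otimes(r-1)}$. So every $\hat f$ is diagrammatic. Finally, a $G$-map $Q\to M$ is determined by the image $f\in M^{G_0}$ of $\omega$. It sends the coevaluation to $(\mathrm{ev}\otimes1)\hat f(\mathrm{coev}\otimes1)$, which is diagrammatic. ∎

## 4. Cohomology on the odd part of the Lie superalgebra

Regard $X=\mathfrak g_1$ as an ordinary affine space. It carries an action of $\widehat G=G_0\times\mathbb G_m$, where $\mathbb G_m$ grades $k[X]$ by polynomial degree. For a $G$-module $N$, let
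$$C(N)=(k[X]\otimes N)^{G_0},\qquad (df)(\xi)=\xi\cdot f(\xi).$$
Since $[\xi^2,\xi]=0$, equivariance gives $\xi^2f(\xi)=0$. So $C(N)$ is a complex, and $H^0(C(N))=N^G$.

We need a version with supports. Let $Y\subseteq X$ be a $\widehat G$-stable locally closed subvariety, and let $\mathcal F$ be an equivariant quasi-coherent sheaf on $Y$. Write $\xi^2=\sum_i q_i(\xi)a_i$ in a basis $(a_i)$ of $\mathfrak g_0$. Let $\theta=\sum q_ia_i$ act on $\mathcal F$, with $a_i$ acting through the equivariant structure. The identity $[\xi^2,\xi]=0$ says that $\theta$ kills $\mathcal O_Y$. Hence $\theta$ is $\mathcal O_Y$-linear. It is also $G_0$-equivariant, of degree two, and zero on invariant sections.

Let $\mathcal C(Y)$ be the abelian category of pairs $(\mathcal F,d)$, where $d$ is an $\mathcal O_Y$-linear, $G_0$-equivariant endomorphism of degree one with $d^2=\theta$. An example is $(\mathcal O\otimes N,\xi)$.

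The functor forgetting $d$ has exact left and right adjoints. Up to shifts, both send $\mathcal F$ to $\mathcal F\oplus\mathcal F$ with $d=\left(\begin{smallmatrix}0&\theta\\1&0\end{smallmatrix}\right)$. So $\mathcal C(Y)$ has enough injectives, and they are injective as equivariant sheaves.

For a closed stable subset $Z\subseteq Y$ and an injective resolution $\mathcal F\to\mathcal I^\bullet$, we get a double complex $\Gamma_Z(Y,\mathcal I^\bullet)^{G_0}$. Define $\mathbb H^*_Z(Y,\mathcal F)$ as the cohomology of its *direct sum* total complex. We omit $Z$ when $Z=Y$.

The cohomology in the resolution direction is ordinary equivariant local cohomology $H^q_{Z,G_0}(Y,\mathcal F)$. Canonical truncation gives an exhaustive increasing filtration of the total complex. Its $q$-th quotient, for $q\ge0$, is quasi-isomorphic to
$$(H^q_{Z,G_0}(Y,\mathcal F),d)[-q].$$
Consequently a quasi-isomorphism in the resolution direction induces an isomorphism on $\mathbb H$. We may therefore use acyclic resolutions. For the same reason, $\mathbb H$ inherits long exact sequences, excision, and compatibility with closed embeddings and increasing unions.

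Let $R$ act on $C(N)$ through the invariants defined by
$$\chi_\xi(x)=\det(x+\xi^2|_{V_1})=x^n+e_1x^{n-1}+\dots+e_n .$$
The zero set of $R_+=(e_1,\dots,e_n)$ is the cone $\mathcal N\subseteq X$ of nilpotent matrices. Put $\mathcal M=\mathcal O_X\otimes M$ and $H=H^*(C(M))$.

**Lemma 4.1.** *We have $\mathbb H^*(X,\mathcal O\otimes N)=H^*(G,N)$ for every $G$-module $N$, and*
$$H=\mathbb H^*(X,\mathcal M)=\operatorname{Ext}^*_G(V^{\otimes r},V^{\otimes r}).$$
*There is a spectral sequence*
$$E_2^{s,t}=H^s_{R_+}(H)_t\ \Longrightarrow\ \mathbb H^{s+t}_{\mathcal N}(X,\mathcal M),\qquad 0\le s\le n,\tag{3}$$
*whose edge map is the natural map $\mathbb H^*_{\mathcal N}(X,\mathcal M)\to H$.*

*Proof.* The functors $\mathbb H^t(X,\mathcal O\otimes-)$, $t\ge0$, form a $\delta$-functor with degree zero part $N\mapsto N^G$. It suffices to show that they vanish on $k[G]$ for $t>0$. This module is $G_0$-injective, so we must compute $H^*(C(k[G]))$.

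Filter $k[G]$ by powers of the ideal generated by odd elements. The associated graded is $k[G_0]\otimes\Lambda\mathfrak g_1^*$. Filtering $C(k[G])$ by exterior degree plus polynomial degree gives the Koszul complex $k[X]\otimes\Lambda\mathfrak g_1^*$, which is exact in positive degrees.

The $G_0$-module $k[X]\otimes M$ has a good filtration, by the Cauchy filtration and the tensor product theorem. It is therefore $G_0$-acyclic, as are its localizations at invariants. Thus $\mathbb H^*(X,\mathcal M)=H$. Moreover, $\mathbb H^*_{\mathcal N}(X,\mathcal M)$ is computed by
$$\bigotimes_{j=1}^n\big(R\to R[e_j^{-1}]\big)\otimes_RC(M).$$
This double complex gives (3). ∎

## 5. The nilpotent cone

**Proposition 5.1.** *Let $n\geq1$. Then $\mathbb H^t_{\mathcal N}(X,\mathcal M)=0$ for $t>0$, and the image of $\mathbb H^0_{\mathcal N}(X,\mathcal M)$ in $M^G$ lies in $J(M)$.*

### 5.1. Reduction to orbits

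A nilpotent $\xi\in X$ has a homogeneous Jordan basis. Hence $\mathcal N$ has finitely many $G_0$-orbits, and for each $\xi\in\mathcal N$ there is a cocharacter $\gamma$ of $G_0$ giving $\xi$ weight one.

Fix $\xi\in\mathcal N$, with orbit $\mathbb O$ of codimension $c$ and stabilizer $S\subseteq G_0$. The group $S$ is the unit group of the centralizer algebra of $\xi$ in $\mathfrak g_0$, so it is smooth and connected. The normal space is $\mathfrak n=\mathfrak g_1/[\mathfrak g_0,\xi]$. Put $z=\xi^2\in\operatorname{Lie}S$.

Taking the fibre at $\xi$ identifies $\mathcal C(\mathbb O)$ with the category of $S\rtimes_\gamma\mathbb G_m$-modules equipped with an $S$-endomorphism $d$ of degree one such that $d^2=z$. Invariant sections become $S$-invariants. The fibre $M$ is graded by $\gamma$. A normal vector of $\gamma$-weight $w$ has degree $w-1$.

Let $Y\subseteq X$ be a stable open set in which $\mathbb O$ is closed. The local cohomology sheaves of $\mathcal M$ along $\mathbb O$ vanish except in degree $c$. Filter the remaining sheaf by the annihilators of the powers of the ideal of $\mathbb O$. The quotients have fibres
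$$N_a=\det\mathfrak n\otimes\Gamma^a\mathfrak n\otimes M,\qquad d=1\otimes1\otimes\xi\qquad(a\ge0),$$
where $\Gamma^a$ denotes divided powers. Therefore
$$\mathbb H^{t-c}(\mathbb O,N_a)=0\text{ for all }a\quad\Longrightarrow\quad\mathbb H^t_{\mathbb O}(Y,\mathcal M)=0.\tag{4}$$

### 5.2. Orbits with $\xi^2\ne0$

The next lemma is suggested by the support varieties of Drupieski and Kujawa [DK].

**Lemma 5.2.** *If $z\ne0$, then $\mathbb H^*(\mathbb O,N)=0$ for every $N\in\mathcal C(\mathbb O)$.*

*Proof.* Let $D$ be an algebraic group with a $D$-invariant element $z\in\operatorname{Lie}D$. Let $\widetilde D$ be the supergroup with Harish-Chandra pair $(D,kd)$, where $D$ fixes $d$ and $[d,d]=2z$ [Ma]. Let $u\in H^1(\widetilde D,k)$ be the class of the extension $\Lambda=k[d]/(d^2)$, with trivial $D$-action.

Objects of $\mathcal C(\mathbb O)$ are the $\widetilde S\rtimes\mathbb G_m$-modules whose parity is given by the central element $(\varepsilon,-1)\in\widehat G$. The total complex for $\Lambda\otimes N$ is the cone of an identity map, so it is acyclic. Hence $u$ acts invertibly on $\mathbb H^*(\mathbb O,N)$. It suffices to prove that $u$ is nilpotent in $H^*(\widetilde S,k)$.

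Let $B=T\ltimes U$ be a Borel subgroup of $S$. The element $z$ is central and nilpotent in the centralizer algebra, so it lies in the radical, and hence in $\operatorname{Lie}U$. Kempf vanishing gives $H^*(S,k)=H^*(B,k)$. Comparing the Hochschild–Serre spectral sequences for $S\triangleleft\widetilde S$ and $B\triangleleft\widetilde B$, we get
$$H^*(\widetilde S,k)=H^*(\widetilde B,k)=H^*(\widetilde U,k)^T .$$

The element $z$ is nonzero on $V_0$ or on $V_1$. Choose a complete $U$-stable flag in that space, and a quotient of two terms of the flag, of minimal dimension $\ell$, on which $z$ is nonzero. By minimality, $z$ acts there as the corner matrix $E_{1\ell}$ in a suitable basis. We obtain a homomorphism $\widetilde U\to\widetilde{U}_\ell$ compatible with $u$, where $U_\ell$ is the unitriangular group and $2\le\ell\le m<p$. So it suffices to treat $\widetilde U_\ell$.

Grade this supergroup by giving $E_{ab}$ weight $2(b-a)$ and $d$ weight $\ell-1$. We record cohomology weights by their absolute values. The element $d$ generates a finite normal subgroup with group algebra $k[d]/(d^{2p})$. The quotient has a central series with $\binom\ell2$ factors $\mathbb G_a$, each of weight at least $2$.

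For each of these $\binom\ell2+1$ pieces, all weights of $H^q$ are at least $p(q-1)$. For $k[d]/(d^{2p})$ this follows from the periodic resolution, which also shows that $H^q$ is one-dimensional. For $\mathbb G_a$ it follows from formula (6) below.

By Hochschild–Serre, all weights of $H^q(\widetilde U_\ell,k)$ are at least $p\big(q-\binom\ell2-1\big)$. But $u^q$ has weight $q(\ell-1)$, and $\ell-1<p$. Hence $u^q=0$ for large $q$. ∎

### 5.3. Nonzero orbits with $\xi^2=0$

**Lemma 5.3.** *If $\xi\ne0$ and $\xi^2=0$, then $\mathbb H^t(\mathbb O,N_a)=0$ for all $t\ge-c$ and all $a$.*

*Proof.* **Step 1: weights.** Choose a homogeneous decomposition $V=V^+\oplus V'\oplus V^-$ with $V^+=\operatorname{im}\xi$ and $V^+\oplus V'=\ker\xi$. Put
$$i=\dim V_0^+=\dim V_1^-,\qquad j=\dim V_1^+=\dim V_0^-,\qquad s=i+j\ge1 .$$
Then $S=L\ltimes U$, where
$$L=GL(V_0^+)\times GL(V_1^+)\times GL(V_0')\times GL(V_1')$$
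acts on $V^-$ through the isomorphism $\xi\colon V^-\to V^+$. The group $U$ is the unipotent radical of the stabilizer in $G_0$ of the flag $\operatorname{im}\xi\subseteq\ker\xi$. Let $\mathfrak u=\operatorname{Lie}U$.

Take $\gamma$ to have weight $1$ on $V^+$ and $0$ on $V'\oplus V^-$. Put $\alpha=m/(m+n)$ and $\beta=n/(m+n)$. In place of $\gamma$ we use the rational weights
$$\pm\alpha\ \text{ on }V_0^\pm,\qquad\pm\beta\ \text{ on }V_1^\pm,\qquad0\ \text{ on }V'.$$
The two gradings differ by a rational cocharacter of the centre of $L$. Inner automorphisms act trivially on $H^*(S,-)$, so both give the same degrees in cohomology.

As $L$-modules, $\mathfrak u$ and $\mathfrak n$ are sums of the following matrix blocks.

| Space | Blocks | Weight $w$ | Dimension |
|---|---|---|---|
| $\mathfrak u$ | $\operatorname{Hom}(V_0',V_0^+)\oplus\operatorname{Hom}(V_0^-,V_0')$ | $\alpha$ | $s(m-s)$ |
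| $\mathfrak u$ | $\operatorname{Hom}(V_1',V_1^+)\oplus\operatorname{Hom}(V_1^-,V_1')$ | $\beta$ | $s(n-s)$ |
| $\mathfrak u$ | $\operatorname{Hom}(V_0^-,V_0^+)$, $\operatorname{Hom}(V_1^-,V_1^+)$ | $2\alpha$, $2\beta$ | $ij$ each |
| $\mathfrak n$ | $\operatorname{Hom}(V_0',V_1')\oplus\operatorname{Hom}(V_1',V_0')$ | $0$ | $2(m-s)(n-s)$ |
| $\mathfrak n$ | $\operatorname{Hom}(V_1^+,V_0^+)$, $\operatorname{Hom}(V_0^+,V_1^+)$ | $\pm(\alpha-\beta)$ | $ij$ each |
| $\mathfrak n$ | $\operatorname{Hom}(V_0^+,V_1')\oplus\operatorname{Hom}(V_1',V_0^-)$ | $-\alpha$ | $s(n-s)$ |
| $\mathfrak n$ | $\operatorname{Hom}(V_1^+,V_0')\oplus\operatorname{Hom}(V_0',V_1^-)$ | $-\beta$ | $s(m-s)$ |
| $\mathfrak n$ | $\operatorname{Hom}(V_0^+,V_1^-)\oplus\operatorname{Hom}(V_1^+,V_0^-)$ | $-1$ | $i^2+j^2$ |

A block $F$ of $\mathfrak u$ has $h(F)\le m$ and $w\ge\alpha$, or $h(F)\le n$ and $w\ge\beta$. A block of $\mathfrak n$ has $h(F)\le m+n$ and $w\le0$, or $h(F)\le n$ and $1-w=2\beta$. Since $p>m+n$,
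$$h(F)/p<w\quad(F\subseteq\mathfrak u),\qquad h(F)/p<1-w\quad(F\subseteq\mathfrak n).\tag{5}$$

**Step 2: modules with zero differential.** For a finite-dimensional $S\rtimes\mathbb G_m$-module $N$, put
$$\mathsf T^t(N)=\bigoplus_qH^q(S,N)_{t-q}.$$
This is $\mathbb H^t(\mathbb O,N)$ for $d=0$.

The cohomology of a vector group $F$ is $H^*(F,k)=\Lambda F^*\otimes\mathrm{Fr}(F)$, where
$$\mathrm{Fr}(F)=\Lambda\Big(\bigoplus_{e\ge1}F^{*(e)}\Big)\otimes\operatorname{Sym}\Big(\bigoplus_{e\ge1}F^{*(e)}\Big).\tag{6}$$
Here $(e)$ denotes Frobenius twist, exterior generators have cohomological degree $1$, and symmetric generators have cohomological degree $2$ [J, I.4.27].

The group $U$ is a central extension of vector groups. Filtering $N$ by degree and applying Hochschild–Serre shows that $H^*(S,N)$ is, as a bigraded space, a subquotient of
$$H^*\Big(L,\ N\otimes\Lambda\mathfrak u^*\otimes\bigotimes_{F\subseteq\mathfrak u}\mathrm{Fr}(F)\Big).\tag{7}$$

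Define the *cost* of a homogeneous summand of the coefficients as the sum of its cohomological degree, its internal degree and its gfd. Cost is subadditive under tensor products. It bounds the total degrees $t$ to which the summand contributes.

Consider a homogeneous piece of $\mathrm{Fr}(F)$ of polynomial degree $b$ in $F^*$. Its cohomological degree is at most $2b/p$. By Lemma 2.1(a), its cohomological degree plus gfd is at most $h(F)b/p$. So its cost is at most $b(h(F)/p-w)$, a negative multiple of $b$ by (5). For fixed $N$ and $t$, this bounds all the degrees $b$, and hence also $q$. We conclude:

(i) *For fixed $N$ and $t$, only finitely many $q$ contribute to $\mathsf T^t(N)$.*

Now take $N=H(N_a,d)$. By the Künneth formula,
$$N=\det\mathfrak n\otimes\Gamma^a\mathfrak n\otimes\operatorname{End}_k(V'^{\otimes r}).$$
We bound the costs of the remaining factors in (7).

* The factor $\operatorname{End}_k(V'^{\otimes r})$ has degree zero and a good filtration. Its cost is $0$, for every $r$.
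* The module $\Gamma^a\mathfrak n$ is a sum of tensor products of modules $\Gamma^bF$. Each has cost at most $b(h(F)/p+w-1)\le0$, by Lemma 2.1(a) and (5).
* The cost of $\det\mathfrak n$ is $-c-\alpha s(n-s)-\beta s(m-s)-i^2-j^2$.
* The module $\Lambda\mathfrak u^*$ has a good filtration by Lemma 2.1(b), and each generator contributes $1-w$. Its cost is at most $\beta s(m-s)+\alpha s(n-s)+(\alpha-\beta)ij$.

The sum is at most $-c-i^2-j^2+(\alpha-\beta)ij<-c$. Hence:

(ii) *$\mathsf T^t(H(N_a,d))=0$ for $t\ge-c$.*

**Step 3: restoring the differential.** Let $\mathsf B\subseteq\mathsf Z\subseteq N_a$ be the image and kernel of $d$. By (ii), the inclusion induces a map $\iota\colon\mathsf T^t(\mathsf B)\to\mathsf T^t(\mathsf Z)$ that is surjective for $t\ge-c$ and bijective for $t>-c$.

The quotient $N_a/\mathsf Z$ is a shift of $\mathsf B$, with zero differential. So there is an exact sequence
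$$\mathsf T^t(\mathsf B)\to\mathsf T^t(\mathsf Z)\to\mathbb H^t(\mathbb O,N_a)\to\mathsf T^{t+1}(\mathsf B)\to\mathsf T^{t+1}(\mathsf Z).$$
Since $z=0$, we may compute it with the Hochschild cochain complex of $S$. This shows that each outer map is $\pm\iota+\partial$, where $\iota$ preserves $q$ and $\partial$ raises $q$ by one. By (i), the filtration by $q$ is finite, so $\pm\iota+\partial$ is surjective or injective whenever $\iota$ is. The lemma follows. ∎

### 5.4. Proof of Proposition 5.1

Filter $\mathcal N$ by closed subsets, adding one orbit at a time. By (4) and Lemmas 5.2 and 5.3, the map
$$\mathbb H^t_{\{0\}}(X,\mathcal M)\to\mathbb H^t_{\mathcal N}(X,\mathcal M)$$
is surjective for $t\ge0$.

For the zero orbit we have $d=0$, and $\det\mathfrak g_1$ is a trivial $G_0$-module. Thus
$$\mathbb H^{t-c}(\{0\},N_a)=H^{t+a}(G_0,\Gamma^a\mathfrak g_1\otimes M).$$
By Lemma 2.1(a), this vanishes unless $t+a\le(m+n-2)a/p$. For $t\ge0$, that forces $t=a=0$. So $\mathbb H^t_{\{0\}}(X,\mathcal M)=0$ for $t>0$, and the bottom filtration step gives a surjection $M^{G_0}\to\mathbb H^0_{\{0\}}(X,\mathcal M)$.

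For any finite-dimensional $G$-module $N$, the same construction gives a map
$$\tau_N\colon N^{G_0}\to\mathbb H^0_{\{0\}}(X,\mathcal O\otimes N)\to\mathbb H^0(X,\mathcal O\otimes N)=N^G,$$
natural in $N$. Given $f\in M^{G_0}$, let $\phi\colon Q\to M$ be the $G$-map with $\phi(\omega)=f$. Then $\tau_M(f)=\phi(\tau_Q(\omega))\in J(M)$. ∎

## 6. Proof of the theorems

Extend $\Phi$ to an $R$-linear map $\psi\colon R\otimes k\mathfrak S_r\to H$, and put
$$\mathcal K=\sum_{j=0}^nRe_j\otimes K_j,\qquad\mathcal H=(R\otimes k\mathfrak S_r)/\mathcal K .$$
Choosing a basis adapted to the flag $K_\bullet$ gives
$$\mathcal H\cong\bigoplus_{l=0}^nR/(e_{l+1},\dots,e_n)\otimes K_{l+1}/K_l.\tag{8}$$
By Lemma 4.1, both theorems follow once we show that $\psi$ is surjective with kernel $\mathcal K$. We use induction on $n$. The case $n=0$ is [DP], so let $n\ge1$.

**Lemma 6.1.** *Over $\operatorname{Spec}R\setminus\{0\}$, the map $\psi$ is surjective with kernel $\mathcal K$.*

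*Proof.* Fix $1\le l\le n$ and write $V=V'\oplus V''$, where now $V'=k^{l|l}$ and $V''=k^{m-l|n-l}$. Primes and double primes denote the objects attached to $V'$ and $V''$.

Let $\widetilde R$ be obtained from $R'\otimes R''$ by inverting the resultant of $\chi'(x)$ and $x\chi''(x)$. The equation $\chi=\chi'\chi''$ defines an étale map $\operatorname{Spec}\widetilde R\to\operatorname{Spec}R$. As $l$ varies, these maps cover the complement of the origin: take $\chi''=x^{n-l}$ and $\chi'(0)\ne0$. So it suffices to prove the assertion after tensoring with each $\widetilde R$.

A point of the smooth variety $\widetilde X=X\times_{\operatorname{Spec}R}\operatorname{Spec}\widetilde R$ is an element $\xi$ with such a factorization of $\chi_\xi$. Since $\det(x+\xi^2|_{V_0})=x^{m-n}\chi_\xi(x)$, it determines a $\xi$-stable decomposition
$$V=\ker\chi'(-\xi^2)\oplus\ker\big((x^{m-n}\chi'')(-\xi^2)\big),$$
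with summands of dimensions $l|l$ and $m-l|n-l$. The projectors are polynomials in $\xi^2$ with coefficients in $\widetilde R$. Hence
$$\widetilde X\cong G_0\times^{G_0'\times G_0''}(X'\times X'')^\circ,$$
where $\circ$ denotes the locus on which the resultant is invertible. Invariants commute with flat base change, so
$$\widetilde R\otimes_RC(M)=\big(k[(X'\times X'')^\circ]\otimes M\big)^{G_0'\times G_0''}.$$

Expand $M=V^{\otimes r}\otimes V^{*\otimes r}$ using $V=V'\oplus V''$. On our locus $\xi'$ is invertible. If a summand has a tensor factor $V'$ or $V'^*$, half the inverse of the action of $\xi'$ on that factor is an equivariant contracting homotopy. Indeed, odd operators on different tensor factors anticommute. So only the summand $M''$ contributes to cohomology.

Next, $k[X'][1/e_l']^{G_0'}=R'[1/e_l']$. To see this, normalize one block of $\xi'$ to the identity, which leaves the conjugation invariants of a single $l\times l$ matrix. Therefore
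$$\widetilde R\otimes_RH\cong\widetilde R\otimes_{R''}H'',$$
compatibly with the maps from $k\mathfrak S_r$.

By induction, $\widetilde R\otimes\psi$ is surjective with kernel $\sum_{j=0}^{n-l}\widetilde Re_j''\otimes K_{l+j}$. To identify this with $\widetilde R\otimes_R\mathcal K$, it suffices to check that for $0\le a\le n$,
$$(e_a,\dots,e_n)\widetilde R=(e''_{a-l},\dots,e''_{n-l})\widetilde R,$$
where the right side means $\widetilde R$ if $a\le l$. These ideals express the conditions $x^{n-a+1}\mid\chi$ and $x^{n-a+1}\mid\chi''$. The conditions are equivalent over every $\widetilde R$-algebra, because $\chi'(0)$ is a unit. ∎

**Completion of the induction.** Let a bar denote the quotient by the $R_+$-torsion submodule. By Lemma 6.1, $\psi$ induces an injection $\overline{\mathcal H}\to\overline H$ with torsion cokernel. This cokernel lies in nonnegative degrees and embeds in $H^1_{R_+}(\overline{\mathcal H})$.

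By (8), for $s\ge1$ the module $H^s_{R_+}(\overline{\mathcal H})$ is a sum of copies of the top local cohomology of $k[e_1,\dots,e_s]$. It therefore lies in degrees at most $-s(s+1)$. So the cokernel vanishes and $\overline{\mathcal H}=\overline H$.

It follows that all terms of (3) with $s\ge1$ have total degree at most $-s^2<0$. Since $H$ lies in nonnegative degrees, no nonzero differential leaves the column $s=0$. Thus the torsion submodule of $H$ is the image of $\mathbb H^*_{\mathcal N}(X,\mathcal M)$. Propositions 5.1 and 3.1 now give
$$H^0_{R_+}(H)\subseteq J(M)\subseteq\operatorname{im}\Phi .$$
Together with $\overline{\mathcal H}=\overline H$, this proves that $\psi$ is surjective.

The module $\psi(\mathcal K)$ is torsion by Lemma 6.1, so it lies in degree zero. There $\mathcal K$ equals $\ker\Phi$, so $\psi(\mathcal K)=0$. The kernel of the induced map $\mathcal H\to H$ is also torsion. By (8) it lies in degree zero, where the map is injective. Hence $\mathcal H\cong H$. This proves Theorems A and B. ∎

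*Proof of the Corollary.* For (1), duality identifies $\operatorname{End}_G(V^{\otimes r}\otimes V^{*\otimes s})$ with $\operatorname{End}_G(V^{\otimes(r+s)})$, and walled Brauer diagrams with permutations. For (2), the double centralizer is $\operatorname{End}_G(V^{\otimes r})$ by [CEKO, Lemma 5.3.1]. For (3), semicontinuity and the characteristic zero theorem give
$$\dim\operatorname{im}\Phi\le\sum_{\lambda\vdash r,\ \lambda_{m+1}\le n}(f^\lambda)^2\le\dim\operatorname{End}_G(V^{\otimes r}).$$
Theorem A makes both inequalities equalities. The integral kernel is a direct summand of $\mathbb Z\mathfrak S_r$, so its reduction spans $\ker\Phi$ by dimension. ∎

## References

[BKN] B. Boe, J. Kujawa, D. Nakano, *Cohomology and support varieties for Lie superalgebras*, Trans. Amer. Math. Soc. 362 (2010).

[BK] J. Brundan, J. Kujawa, *A new proof of the Mullineux conjecture*, J. Algebraic Combin. 18 (2003), 13–39.

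[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987), 118–175.

[C] K. Coulembier, *Inductive systems of the symmetric group, polynomial functors and tensor categories*, arXiv:2406.00892.

[CEKO] K. Coulembier, P. Etingof, A. Kleshchev, V. Ostrik, *Super invariant theory in positive characteristic*, arXiv:2211.11933.

[DK] C. Drupieski, J. Kujawa, *Graded analogues of one-parameter subgroups and applications to the cohomology of $GL_{m|n(r)}$*, arXiv:1703.10237.

[DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976), 330–354.

[DS] M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, arXiv:math/0507198.

[FP] E. Friedlander, B. Parshall, *Cohomology of Lie algebras and algebraic groups*, Amer. J. Math. 108 (1986), 235–253.

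[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K] V. Kac, *Representations of classical Lie superalgebras*, Lecture Notes in Math. 676 (1978), 597–626.

[M] F. Marko, *A note on Schur–Weyl dualities for GL(m) and GL(m|n)*, Algebr. Represent. Theory 27 (2024), 1957–1979.

[Ma] A. Masuoka, *Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field*, Transform. Groups 17 (2012).

[MZ] F. Marko, A. N. Zubkov, *Donkin–Koppinen filtration for GL(m|n) and generalized Schur superalgebras*, Transform. Groups 28 (2023), 911–949.

[P] A. Parker, *On the good filtration dimension of Weyl modules for a linear algebraic group*, J. Reine Angew. Math. 562 (2003).

[Se] A. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras Gl(n,m) and Q(n)*, Mat. Sb. 123 (1984).

[Sh] T. Shibata, *Typical representations of admissible type I algebraic supergroups*, arXiv:2610.23055.

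[Sy] P. Symonds, *On the Castelnuovo–Mumford regularity of the cohomology ring of a group*, J. Amer. Math. Soc. 23 (2010).

[T] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).
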